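\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{An asymptotic expansion of eigenpolynomials\\ for all exactly solvable differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the monic eigenpolynomials of an exactly solvable operator
$$\LL=\sum_{k=0}^M\rho_k(z)\frac{d^k}{dz^k},\qquad \deg\rho_k\le k .$$
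When $\deg\rho_M=M$, Borrego-Morell obtained a Poincar\'e expansion of $Q_n$ outside the support of the limiting zero distribution. We remove this hypothesis and obtain an exponentially small remainder. When $\deg\rho_M=M$ we also give the expansion on the support, away from the zeros of $\rho_M$. When $\deg\rho_M<M$ the zeros must be rescaled by a power $n^d$, and we prove the bound $O(n^d)$ conjectured by Bergkvist and Bj\"ork. We disprove the stronger conjectures of Bergkvist and of Bergkvist and Bj\"ork: neither the largest rescaled modulus nor the rescaled zero distribution need converge, and a limit distribution need not be supported on a tree.
\end{abstract}

\section{Introduction}

We study the operators
\begin{equation}\label{op}
\LL=\sum_{k=0}^M\rho_k(z)\frac{d^k}{dz^k},\qquad \rho_k(z)=\sum_{j=0}^k\rho_{k,j}z^j,\qquad M\ge2,\quad \rho_M\not\equiv0,
\end{equation}
with complex coefficients and $\rho_{k,k}\ne0$ for some $k\ge1$. They are called \emph{exactly solvable}. Let $m$ be the largest such $k$, and normalize $\rho_{m,m}=1$. The operator is \emph{non-degenerate} if $m=M$ and \emph{degenerate} otherwise. For large $n$ it has exactly one monic eigenpolynomial $Q_n$ of degree $n$, with eigenvalue $\lambda_n=\sum_k\rho_{k,k}\,n(n-1)\cdots(n-k+1)$; see \cite{BR} and \cite[Lemma 1]{B}. We write $r_n$ for the largest modulus of a zero of $Q_n$.

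In the non-degenerate case, Bergkvist and Rullg\aa rd \cite{BR} proved that the normalized zero counting measures converge to a measure $\mu$ whose support is a finite tree with connected complement. Borrego-Morell \cite[Theorem 1]{Bo} then expanded $Q_n$, in the sense of Poincar\'e, on compact subsets of $\CC\setminus\supp\mu$, and so answered a question of M\'asson and Shapiro \cite{MS}. The associated WKB solutions are studied further in \cite{BoS}.

In the degenerate case, which contains the Hermite and Laguerre operators, the zeros are unbounded. Put
\begin{equation}\label{d}
d=\max_{k>m,\ \rho_k\not\equiv0}\ \frac{k-m}{k-\deg\rho_k}.
\end{equation}
Bergkvist and Bj\"ork \cite{BB} proved that $\liminf r_n/n^d>0$. The following statements were conjectured on the basis of numerical experiments.
\begin{itemize}
\item[(C1)] $r_n=O(n^d)$; this is the upper-bound conjecture of \cite[\S3.1]{BB}.
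\item[(C2)] $r_n/n^d$ has a finite positive limit; this is the Main Conjecture of \cite{B}.
\item[(C3)] The zero counting measures of $Q_n(n^dx)$ converge to a measure supported on a tree \cite[Conjecture 1]{BB}.
\end{itemize}
An algebraic equation for the Cauchy transform of the conjectured limit is derived conditionally in \cite{B}. We know of no earlier proof or disproof of (C1)--(C3). A manuscript on the degenerate case is listed as in preparation in \cite{Ca}; we have not seen it.

The aim of this paper is an asymptotic expansion valid for every operator \eqref{op}. A literal extension of the theorem of \cite{Bo} would require (C3). We show that (C1) is true, that (C2) and (C3) are false, and that the expansion nevertheless holds outside the support of every limit measure, in the component containing $\infty$.

\subsection{Notation and statement of the results}

Put $d=0$ in the non-degenerate case, and let $s$ be the least positive integer with $sd\in\mathbb Z$. Define
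$$q_n(x)=n^{-dn}Q_n(n^dx),\qquad \epsilon=n^{-1/s},\qquad h=\epsilon^s=\frac1n,\qquad \DD=h\frac{d}{dx},$$
and let $\mu_n$ be the normalized zero counting measure of the monic polynomial $q_n$. The numbers $e_{k,j}=m-k+d(k-j)$ are non-negative whenever $\rho_{k,j}\neq0$. The eigenvalue equation becomes $L_\epsilon q_n=0$, where
\begin{equation}\label{Leps}
L_\epsilon=\sum_{k,j}\rho_{k,j}\,\epsilon^{se_{k,j}}x^j\DD^k-\Lambda(1)=\sum_{k=0}^Ma_k(x,\epsilon)\DD^k,\qquad
\Lambda(y)=\sum_{k=0}^m\rho_{k,k}h^{m-k}\prod_{i=0}^{k-1}(y-ih).
\end{equation}
The $a_k$ are polynomials in $x$ and $\epsilon$, and $\sum_ka_k(x,0)w^k=P(x,w)-1$ with
$$P(x,w)=\sum_{e_{k,j}=0}\rho_{k,j}x^jw^k .$$
For a non-degenerate operator $P=\rho_M(x)w^M$. For a degenerate one, $P=1$ is the equation of \cite{B}. Let $J=\deg_wP$, which may be less than $M$. Let $\TT$ be the set of \emph{turning points}, that is, of points $x$ at which $P(x,w)=1$ has fewer than $J$ distinct roots. It is finite by Lemma \ref{smooth}.

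We have $L_\epsilon e^{h^{-1}\int w}=\Ric_\epsilon(w)\,e^{h^{-1}\int w}$, where
$$\Ric_\epsilon(w)=\sum_ka_k(x,\epsilon)(\DD+w)^k1 .$$
Since $P(x,u/x)=u^m+O(1/x)$, the equation $P=1$ has exactly one holomorphic solution $w_0=1/x+O(x^{-2})$ near $\infty$. It determines, by recursion, a formal solution $\sum_{\nu\ge0}w_\nu(x)\epsilon^\nu$ of $\Ric_\epsilon(w)=0$. We shall see that $w_\nu=O(x^{-2})$ for $\nu\ge1$. Let $\Phi_\nu$ be the primitive of $w_\nu$ normalized by $\Phi_0=\log x+O(1/x)$ and $\Phi_\nu=O(1/x)$ for $\nu\geq1$. For $\kappa>0$ put
$$\Aa_n(x)=\exp\Big(n\sum_{0\le\nu\le\kappa n}\Phi_\nu(x)\,n^{-\nu/s}\Big).$$
Finally, $C_\mu(x)=\int(x-t)^{-1}d\mu(t)$ is the Cauchy transform of a measure $\mu$.

\begin{theorem}\label{main}
Let $\LL$ be any exactly solvable operator.
\begin{itemize}
\item[a)] The zeros of $q_n$ lie in a disk independent of $n$; that is, $r_n=O(n^d)$.
\end{itemize}
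Let $\mu$ be the weak limit of $\mu_n$ along a subsequence $\Nn$, and let $\Omega$ be the unbounded component of $\CC\setminus\supp\mu$. Then the following hold as $n\to\infty$ in $\Nn$.
\begin{itemize}
\item[b)] The zero set of $q_n$ tends to $\supp\mu$ in the Hausdorff metric. Near each point outside $\TT$, the set $\supp\mu$ is contained in finitely many analytic arcs. Moreover $P(x,C_\mu(x))=1$ for all $x\notin\supp\mu$.
\item[c)] The functions $\Phi_\nu$ continue analytically throughout $\Omega$. On each compact $K\subset\Omega$ they satisfy $|\Phi_\nu|\le A^\nu\nu^{\nu/s}$ for $\nu\ge1$, with $A=A(K)$. For every sufficiently small $\kappa>0$ there is $c>0$ such that
\begin{equation}\label{expo}
q_n(x)=\Aa_n(x)\big(1+O(e^{-cn})\big)
\end{equation}
uniformly on $K$. In particular, in the sense of Poincar\'e,
\begin{equation}\label{poinc}
q_n(x)\sim\exp\Big(\sum_{\nu=0}^sn^{1-\nu/s}\Phi_\nu(x)\Big)\Big(1+\frac{C_1(x)}{n^{1/s}}+\frac{C_2(x)}{n^{2/s}}+\cdots\Big),
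\end{equation}
where the $C_\nu$ are polynomials in $\Phi_{s+1},\Phi_{s+2},\dots$. These statements also hold uniformly near $\infty$.
\end{itemize}
\end{theorem}

If $\supp\mu$ is connected, then $e^{\Phi_0}$ and $\Phi_\nu$, $\nu\ge1$, are single-valued in $\Omega$. In general, all the $\Phi_\nu$ are continued along the same path, and $K$ is taken in the universal covering of $\Omega$.

For a non-degenerate operator $s=1$, $q_n=Q_n$, and $\Nn$ is the whole sequence by \cite{BR}. Then \eqref{poinc} is the theorem of \cite{Bo} (see \S\ref{examples}), and \eqref{expo} sharpens it. In this case we can also cross the support.

\begin{theorem}\label{tree}
Let $\LL$ be non-degenerate, and let $x_0\in\supp\mu$ with $\rho_M(x_0)\ne0$. There is a neighborhood $V$ of $x_0$ such that $V\setminus\supp\mu$ has components $V_1,\dots,V_p$, with $2\le p\le M$, and each restriction $\Aa_n|_{V_i}$ extends to a holomorphic function $\Aa_n^{i}$ on $V$. For small $\kappa>0$, after shrinking $V$ if necessary, there is $c>0$ such that
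$$Q_n(x)=\sum_{i=1}^p\Aa_n^{i}(x)\big(1+O(e^{-cn})\big)\qquad\text{uniformly in }V .$$
\end{theorem}

The last theorem shows that, in Theorem \ref{main}, one can neither dispense with subsequences nor replace $\Omega$ by $\CC\setminus\supp\mu$.

\begin{theorem}\label{counter}
There are a real polynomial $f$ and an integer $N$ such that $\LL=zf(d/dz)$ is a degenerate exactly solvable operator with $d=1$ and
$$\limsup_{n\equiv0\ (\mathrm{mod}\ N)}\frac{r_n}{n}\ <\ \liminf_{n\equiv1\ (\mathrm{mod}\ N)}\frac{r_n}{n}.$$
The sequence $\mu_n$ does not converge, and the support of every limit measure along $n\equiv1\pmod N$ separates the plane. Hence {\rm(C2)} and {\rm(C3)} are false.
\end{theorem}

\subsection{Overview of the proof and structure of the paper}

The proof in \cite{Bo} uses a theorem of Sibuya to construct $M$ exponential solutions. For a degenerate operator the order of $L_\epsilon$ can drop at $\epsilon=0$, and we argue differently. In Section \ref{local} we construct $J$ approximate solutions with exponentially small defect. The Gevrey estimate uses Cauchy's inequality on shrinking domains, a standard device of analytic WKB theory (see \cite{Sj}). We then show, by estimating Taylor coefficients, that $q_n$ is locally a combination of these $J$ functions up to an exponentially small error.

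In Section \ref{asy} we bound the zeros. We first bound their power sums through the Riccati equation, and then pass to the zeros by an argument of Tur\'an's power-sum type (cf.\ \cite{Bu}). Next we show that every limit potential is locally a maximum of harmonic functions, which is known in the non-degenerate case from \cite{BR}, and deduce Theorem \ref{main}.

Section \ref{stokes} proves Theorem \ref{tree}, and Section \ref{app} contains Theorem \ref{counter} and examples. The counterexample is modeled on Laguerre polynomials with negative parameters proportional to the degree. Kuijlaars and McLaughlin \cite{KM} showed that their zeros depend on the distance from the parameter to the integers. We reproduce this effect with one fixed operator, and arrange that it moves the outermost zeros.

Below, $C$ and $c$ denote positive constants independent of $n$, which may change from line to line.

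\section{Approximate exponential solutions}\label{local}

\begin{lemma}\label{smooth}
If $w_0$ is a holomorphic solution of $P(x,w)=1$ in an open set $V$, then $P_w(x,w_0(x))\ne0$ in $V$. The equation $\Ric_\epsilon(w)=0$ has a unique formal solution $\sum w_\nu\epsilon^\nu$ starting with $w_0$, and every $w_\nu$ is holomorphic in $V$. The set $\TT$ is finite.
\end{lemma}

\begin{proof}
Each monomial $x^jw^k$ of $P$ satisfies $dj+(1-d)k=m$. Hence $d\,xP_x+(1-d)wP_w=mP$. Along $w_0$ we have $P_x=-P_ww_0'$, so
$$P_w(x,w_0)\,\big((1-d)w_0-d\,xw_0'\big)=m\ne0 .$$
The coefficient of $\epsilon^\nu$ in $\Ric_\epsilon(w)$ is $P_w(x,w_0)w_\nu$ plus a polynomial in $x$, $w_0,\dots,w_{\nu-1}$ and their derivatives. This gives the second assertion. If the discriminant of $P-1$ in $w$ vanished identically, there would be a holomorphic multiple root in some disk, which we have just excluded.
\end{proof}

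\begin{lemma}\label{gevrey}
Let $w_\nu$ be as in Lemma \ref{smooth}, and let $K\subset V$ be compact.
\begin{itemize}
\item[a)] There is $A$ such that $|w_\nu|\le A^\nu\nu^{\nu/s}$ on $K$ for all $\nu\ge1$.
\item[b)] For all small $\kappa>0$, the sum $W_n=\sum_{\nu\le\kappa n}w_\nu n^{-\nu/s}$ satisfies $\Ric_\epsilon(W_n)=O(e^{-cn})$ on $K$, where $\epsilon=n^{-1/s}$. For fixed $\nu_0$, its terms with $\nu\ge\nu_0$ add up to $O(n^{-\nu_0/s})$. Replacing $\kappa$ by a smaller positive number changes $W_n$ by $O(e^{-cn})$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Treat $\epsilon$ as a complex variable, with $h=\epsilon^s$, and put
$$\mathcal F(v)=v-\frac{\Ric_\epsilon(w_0+v)}{P_w(x,w_0)} .$$
The expression $\Ric_\epsilon(w)-(P(x,w)-1)$ is a polynomial in $x,\epsilon,w,\DD w,\dots,\DD^{M-1}w$. Each of its terms contains $\epsilon$ or some $\DD^kw$ with $k\ge1$.

Choose $\delta>0$ so that the closed $\delta$-neighborhood of $K$ lies in $V$. Fix $N\ge1$, and let $K_i$ be the closed $\delta(1-i/N)$-neighborhood of $K$, for $0\le i\le N$. Suppose that $|\epsilon|\le\eta N^{-1/s}$ and $|v|\le b$ on $K_i$, where $b,\eta\le1$. Cauchy's inequality gives $|\DD^k(w_0+v)|\le C(|h|N/\delta)^k\le C\eta$ on $K_{i+1}$ for $1\le k\le M$. Therefore
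$$|\mathcal F(v)|\le C(b^2+\eta)\quad\text{on }K_{i+1},$$
with $C$ independent of $N,i,b,\eta$. Choose $b$, and then $\eta$, so that $C(b^2+\eta)\le b$. The iterate $\mathcal F^N(0)$ is then a polynomial in $\epsilon$ which is bounded by $1$ for $x\in K$ and $|\epsilon|\le\eta N^{-1/s}$.

The formal series $\sum_{\nu\ge1}w_\nu\epsilon^\nu$ is a fixed point of $\mathcal F$. If two series without constant term agree through order $\epsilon^i$, their images agree through order $\epsilon^{i+1}$. So the coefficient of $\epsilon^N$ in $\mathcal F^N(0)$ is $w_N$, and Cauchy's inequality in $\epsilon$ gives a) with $A=1/\eta$.

b) Take $A$ for a compact neighborhood of $K$. Let $4A\kappa^{1/s}\le1$ and $N=\lfloor\kappa n\rfloor$. For $|\epsilon|\le(2A)^{-1}N^{-1/s}$, the sum $\sum_{\nu\le N}w_\nu\epsilon^\nu$ is bounded on that neighborhood independently of $N$. Its image under $\Ric_\epsilon$ is therefore bounded on $K$, and it is divisible by $\epsilon^{N+1}$. By Schwarz's lemma its value at $\epsilon=n^{-1/s}$ is $O(2^{-N})$. The other assertions follow from $|w_\nu|n^{-\nu/s}\le(A(\nu/n)^{1/s})^\nu$, in which $A(\nu/n)^{1/s}\le1/4$.
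\end{proof}

Let $x_0\notin\TT$, and let $w_0^1,\dots,w_0^J$ be the solutions of $P=1$ near $x_0$. For small $\kappa$, let $W_n^i$ be the corresponding sums from Lemma \ref{gevrey}, and put
$$v_{i,n}(x)=\exp\Big(n\int_{x_0}^xW_n^i\Big),\qquad H_i(x)=\Re\int_{x_0}^xw_0^i .$$
Then $n^{-1}\log|v_{i,n}|\to H_i$ uniformly near $x_0$.

\begin{proposition}\label{decomp}
There are a disk $\Delta$ centered at $x_0$ and constants $c_{i,n}$ such that, uniformly in $\Delta$,
$$q_n(x)=\sum_{i=1}^Jc_{i,n}v_{i,n}(x)+O\Big(e^{-cn}\max_i|c_{i,n}v_{i,n}(x)|\Big).$$
\end{proposition}

\begin{proof}
The matrix $(\DD^kv_{i,n}(x_0))_{0\le k<J,\,1\le i\le J}$ tends to the Vandermonde matrix of the distinct numbers $w_0^i(x_0)$. For large $n$ we may therefore choose the $c_{i,n}$ so that $g=q_n-\sum c_{i,n}v_{i,n}$ vanishes to order $J$ at $x_0$. Put $S_n=\max_i|c_{i,n}|$.

Near $x_0$ we have $\Ric_\epsilon(W_n^i)=O(e^{-2\beta n})$ for some $\beta>0$. Choose $\delta_1>0$ so small that, on $|x-x_0|\le\delta_1$, we have $|v_{i,n}|\le e^{\beta n}$ and $a_J(x,0)\ne0$. Then $L_\epsilon g=O(S_ne^{-\beta n})$ on this disk. Since $a_j(x,0)\equiv0$ for $j>J$, division by $a_J$ gives
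\begin{equation}\label{geq}
\DD^Jg=\sum_{j<J}b_j\DD^jg+\epsilon\sum_{J<j\le M}b_j\DD^jg+F,\qquad |b_j|\le C,\quad |F|\le CS_ne^{-\beta n}.
\end{equation}
For a constant $B\ge\max(1,2e^{2\beta}/\delta_1)$, to be chosen, put
$$g_k=|\DD^kg(x_0)|,\qquad X=\max_{0\le k\le n+M}g_kB^{-k}.$$
We estimate $g_k$ in three ranges. For $k<J$ it is zero. For $k>n$ we have $\DD^kq_n=0$, so Cauchy's inequality gives
\begin{equation}\label{tail}
g_k\le JS_ne^{\beta n}\,k!\,(h/\delta_1)^k .
\end{equation}
As $k!\,h^k\le2^k$ for $k\le 2n$, it follows that $g_kB^{-k}\le JS_ne^{-\beta n}$ for $n<k\le n+M$.

For the middle range, apply $\DD^k$ to \eqref{geq} with $0\le k\le n-J$. Since $\binom ki\,i!\,h^i\le(kh)^i\le1$, Leibniz's rule and Cauchy's inequality give
$$|\DD^k(b_j\DD^jg)(x_0)|\le C\sum_{i=0}^k\delta_1^{-i}g_{k-i+j}\le2CB^{k+j}X,\qquad |\DD^kF(x_0)|\le CS_ne^{-\beta n}\delta_1^{-k}.$$
Hence $g_{k+J}B^{-k-J}\le C(B^{-1}+\epsilon B^M)X+CS_ne^{-\beta n}$, with $C$ independent of $B$. Fix $B$ large and then take $n$ large. The three ranges together give $X\le X/2+CS_ne^{-\beta n}$, that is, $X=O(S_ne^{-\beta n})$.

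For $|x-x_0|\le\delta<\delta_1$, Taylor's formula and \eqref{tail} now give
$$|g(x)|\le Xe^{Bn\delta}+JS_ne^{\beta n}\sum_{k>n}(\delta/\delta_1)^k .$$
If $\delta$ is small, this is $O(S_ne^{-\beta n/2})$, while $|v_{i,n}(x)|\ge e^{-\beta n/4}$ for every $i$. The proposition follows with $c=\beta/4$.
\end{proof}

\section{Asymptotic expansion}\label{asy}

\begin{lemma}\label{bounded}
The zeros $x_1,\dots,x_n$ of $q_n$ are bounded independently of $n$.
\end{lemma}

\begin{proof}
Put $t=1/x$ and $\theta=x\DD$, so that $x^k\DD^k=\prod_{i<k}(\theta-ih)$. By \eqref{Leps},
$$L_\epsilon=\Lambda(\theta)-\Lambda(1)+t\,\Pi(t,\theta),$$
where $\Pi$ is a polynomial of fixed degree with bounded coefficients, the powers of $t$ being written on the left. Write
$$\frac{\theta q_n}{q_n}=1+u,\qquad u=\sum_{k\ge1}p_kt^k,\qquad p_k=\frac1n\sum_{i=1}^nx_i^k .$$
Then $\theta^kq_n/q_n=(\theta+1+u)^k1$. This equals $1+\sum_{i<k}(1+\theta)^iu$ plus terms of degree at least two in $u,\theta u,\theta^2u,\dots$. The equation $L_\epsilon q_n=0$ therefore takes the form
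\begin{equation}\label{ricinf}
\widetilde\Lambda(1+\theta)\,u=\Pi_1+t\,\Pi_2,\qquad \widetilde\Lambda(y)=\frac{\Lambda(y)-\Lambda(1)}{y-1}.
\end{equation}
Here $\Pi_1$ and $\Pi_2$ are polynomials of fixed degree in $t,u,\theta u,\dots,\theta^{M-1}u$ with bounded coefficients, and every term of $\Pi_1$ is at least quadratic in the $\theta^iu$.

We read \eqref{ricinf} in the algebra $\CC[t]/(t^{n+1})$, with the submultiplicative norms $\|\sum_{k\le n}\alpha_kt^k\|_\tau=\sum|\alpha_k|\tau^k$. Since $\theta t^k=-(k/n)t^k$, the operator $\theta$ has norm at most $1$. The operator $\widetilde\Lambda(1+\theta)$ multiplies $t^k$ by $\widetilde\Lambda(1-k/n)$. On $[0,1]$ we have $\widetilde\Lambda(y)\to1+y+\dots+y^{m-1}\ge1$ uniformly, so for large $n$ its inverse has norm at most $2$. Thus there is $C\ge1$, independent of $n$, such that
$$\|u\|_\tau\le C\big(\|u\|_\tau^2+\tau\big)\qquad\text{whenever }\|u\|_\tau\le1\text{ and }\tau\le1 .$$
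For $\tau\le\tau_0=1/(8C^2)$ this excludes the value $\|u\|_\tau=1/(2C)$. The norm is continuous in $\tau$ and tends to $0$ with $\tau$. Hence $\sum_{k\le n}|p_k|\tau_0^k\le1$.

Consequently the entire function $Y(t)=\exp(-n\sum_{k\le n}p_kt^k/k)$ satisfies $e^{-n}\le|Y|\le e^n$ for $|t|\le\tau_0$. Its Taylor polynomial of degree $n$ is $\prod_i(1-x_it)$. For $|t|\le\tau_0/8$ the two differ by at most $e^n\sum_{k>n}8^{-k}<e^{-n}$. So the product has no zero there, and $|x_i|<8/\tau_0$.
\end{proof}

Now let $\mu_n\to\mu$ along $\Nn$, and put $U(x)=\int\log|x-t|\,d\mu(t)$. By Lemma \ref{bounded}, $n^{-1}\log|q_n|\to U$ in $L^1_{\rm loc}$. In the rest of this section $n\in\Nn$.

\begin{lemma}\label{max}
In the setting of Proposition \ref{decomp}, put $\gamma_i=\limsup n^{-1}\log|c_{i,n}|$ and $I=\{i:\gamma_i=U(x_0)\}$. Then $U=\max_i(\gamma_i+H_i)$ in $\Delta$. In a smaller disk centered at $x_0$,
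\begin{equation}\label{sumI}
q_n=\sum_{i\in I}c_{i,n}v_{i,n}\big(1+O(e^{-cn})\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S_n=\max_i|c_{i,n}|$. Every subsequence of $\Nn$ has a further subsequence along which $n^{-1}\log|q_n|\to U$ almost everywhere and $n^{-1}\log(|c_{i,n}|/S_n)\to\beta_i\in[-\infty,0]$, with $\max\beta_i=0$. The differences $H_i-H_j$, $i\neq j$, have no critical points. So $\max_i(\beta_i+H_i)$ is attained by a single index outside finitely many analytic curves. At such points Proposition \ref{decomp} gives
$$n^{-1}\log|q_n|-n^{-1}\log S_n\to\max_i(\beta_i+H_i).$$
Hence $n^{-1}\log S_n$ tends to a finite limit $\beta$, and $U=\beta+\max_i(\beta_i+H_i)$ almost everywhere in $\Delta$. Both sides are subharmonic, so they agree everywhere in $\Delta$. Evaluation at $x_0$ gives $\beta=U(x_0)$.

It follows that $n^{-1}\log S_n\to U(x_0)$ along all of $\Nn$. Starting from a subsequence that realizes $\gamma_i$, we get $\gamma_i+H_i\le U$. Since always $\beta+\beta_i\le\gamma_i$, the formula for $U$ follows. For $i\notin I$ we have $|c_{i,n}|\le e^{-cn}S_n$. In a small enough disk these terms can be absorbed in the error, which gives \eqref{sumI}.
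\end{proof}

Since $2\,\partial U/\partial x=C_\mu$ and $2\,\partial H_i/\partial x=w_0^i$, Lemma \ref{max} shows that $P(x,C_\mu)=1$ outside $\supp\mu\cup\TT$. By continuity this holds in all of $\CC\setminus\supp\mu$. We may therefore apply Lemmas \ref{smooth} and \ref{gevrey} in that set with $w_0=C_\mu$. Near $\infty$ this is the branch fixed in the Introduction, because $\mu$ has mass one.

\begin{lemma}\label{logder}
Let $K\subset\CC\setminus\supp\mu$ be compact, and let $\kappa$ be small. For large $n$ the polynomial $q_n$ has no zeros in $K$, and uniformly on $K$
\begin{equation}\label{ld}
\frac{q_n'}{nq_n}=W_n+O(e^{-cn}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{gevrey} b) the statement does not depend on the choice of the small number $\kappa$. So it is enough to prove it near each point $x_0\notin\supp\mu$.

Suppose first that $x_0\notin\TT$. For $i\in I$, the function $U-\gamma_i-H_i$ is harmonic and non-negative near $x_0$, and it vanishes at $x_0$. It thus vanishes identically there, and $w_0^i=C_\mu$. Hence $I$ has one element, and \eqref{sumI} reads $q_n=c_{i,n}v_{i,n}(1+O(e^{-cn}))$. The error term is holomorphic, so we may differentiate in a smaller disk. This gives \eqref{ld}.

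If $x_0\in\TT$, take a closed disk around $x_0$ that misses $\supp\mu$ and the other points of $\TT$. We already know \eqref{ld} on its boundary, and $W_n$ is holomorphic in the disk. By the argument principle the number of zeros of $q_n$ inside is $O(ne^{-cn})$, so it is zero for large $n$. The maximum principle extends \eqref{ld} to the disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Lemma \ref{bounded}. Every point of $\supp\mu$ is a limit of zeros, by weak convergence. The rest of b) is contained in Lemmas \ref{max} and \ref{logder} and in the paragraph between them.

To prove c), take $R$ so large that all zeros lie in $|x|<R/2$. The functions
$$x^2\Big(\frac{q_n'}{nq_n}-\frac1x\Big)$$
are holomorphic in $|x|\ge R$, including $\infty$. By Lemmas \ref{logder} and \ref{gevrey} they have the uniform asymptotic expansion $x^2(w_0-1/x)+\sum_{\nu\ge1}x^2w_\nu n^{-\nu/s}$ on the annulus $R\le|x|\le2R$. By induction on $\nu$, each coefficient is a uniform limit, on this annulus, of functions holomorphic in $|x|\ge R$ including $\infty$. The maximum principle shows that it is itself holomorphic at $\infty$. Thus $w_\nu=O(x^{-2})$ for $\nu\ge1$. The maximum principle also shows that the bound of Lemma \ref{gevrey} a) and the error bound in \eqref{ld} hold throughout $|x|\ge R$, with an additional factor $R^2|x|^{-2}$.

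Since $q_n$ is monic, $q_n/\Aa_n\to1$ as $x\to\infty$. The logarithmic derivative of this quotient is $q_n'/q_n-nW_n$. Integration from $\infty$ along paths in $\Omega$ gives \eqref{expo} and the bounds for $\Phi_\nu$. As in Lemma \ref{gevrey} b), the terms of $\log\Aa_n$ with $\nu\ge\nu_0$ add up to $O(n^{1-\nu_0/s})$. Expanding the exponential of the terms with $\nu>s$ gives \eqref{poinc}.
\end{proof}

\begin{remark}
Let $Z$ be the compact set of all limit points of zeros of the $q_n$. Every subsequence of $(\mu_n)$ has a weakly convergent subsequence, whose limit is supported in $Z$, and the $\Phi_\nu$ do not depend on this limit. Hence \eqref{poinc} holds for the \emph{whole} sequence in the unbounded component of $\CC\setminus Z$.
\end{remark}

\section{Stokes phenomenon}\label{stokes}

For every operator, \eqref{sumI} describes $q_n$ across $\supp\mu\setminus\TT$. For a non-degenerate operator, all the constants in it can be read off from the outer expansion.

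\begin{proof}[Proof of Theorem \ref{tree}]
Here $\TT$ is the zero set of $\rho_M$. By \cite{BR}, the whole sequence $\mu_n$ converges and $\Omega=\CC\setminus\supp\mu$. In the local coordinate $\zeta=\int_{x_0}^xw_0^1$ we have $H_i=\Re(\omega_i\zeta)$, where the $\omega_i$ are the $M$-th roots of unity. Let $V$ be a small disk centered at $\zeta=0$. By Lemma \ref{max},
$$U=U(x_0)+\max_{i\in I}\Re(\omega_i\zeta)\qquad\text{in }V,$$
and $|I|\ge2$ because $x_0\in\supp\mu$. For $i\in I$, let $V_i$ be the set where the $i$-th term is strictly the largest. It is an open sector, and it is non-empty because it contains the radius $\omega_i\zeta>0$. The function $U$ is harmonic in each $V_i$, and it is not harmonic across the radii separating them. So the $V_i$, $i\in I$, are the components of $V\setminus\supp\mu$.

In $V_i$ we have $C_\mu=w_0^i$. By uniqueness of the formal solution, $\Aa_n|_{V_i}$ is a constant multiple of $v_{i,n}$, and so it extends to a function $\Aa_n^i$ on $V$. Fix a point $x_i\in V_i$. Theorem \ref{main} gives
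$$Q_n(x_i)=\Aa_n^i(x_i)\big(1+O(e^{-cn})\big),\qquad |Q_n(x_i)|=e^{nU(x_i)+o(n)} .$$
For $j\ne i$ we have $\gamma_j+H_j(x_i)<U(x_i)$, so the other terms of \eqref{sumI} are exponentially smaller than $Q_n(x_i)$. Thus the constant $c_{i,n}v_{i,n}/\Aa_n^i$ equals $1+O(e^{-cn})$. Substitution in \eqref{sumI} completes the proof.
\end{proof}

On an edge of the tree we have $p=2$, and $n^{-1}\log(\Aa_n^1/\Aa_n^2)$ converges to a conformal map near $x_0$. Rouch\'e's theorem then shows that the zeros of $Q_n$ near $x_0$ are simple and exponentially close to the solutions of $\Aa_n^1+\Aa_n^2=0$.

\section{Applications}\label{app}

\subsection{The conjectures of Bergkvist and Bj\"ork}

Theorem \ref{main} a) proves (C1). Together with the lower bound of \cite{BB}, it shows that $r_n$ has exact order $n^d$ for every degenerate operator. Part b) establishes Bergkvist's algebraic equation for every limit measure. We now turn to Theorem \ref{counter}.

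Let $\LL=zf(d/dz)$, where $f$ is a polynomial of degree at least two with $f(0)=0$ and $f'(0)=1$. Then $m=d=s=1$, $\lambda_n=n$ and $P=xf(w)$. The terms of first order in $\Ric_\epsilon(w)=0$ give $f'(w_0)w_1+\frac12f''(w_0)w_0'=0$, so $\Phi_1=-\frac12\log f'(w_0)$. Since $\Re\Phi_0=U$, Theorem \ref{main} yields
\begin{equation}\label{amp}
|q_n|\,e^{-nU}\longrightarrow|f'(C_\mu)|^{-1/2}\qquad\text{in }\Omega .
\end{equation}

Let $E(p)=p^{-1}(1+O(p))$ solve $E'=-E/f$ near $0$, and put $\phi_x(p)=e^{xp}E(p)$. The residue at $0$ of $e^{zp}E(p)^n/f(p)$ is a polynomial in $z$ with leading term $z^n/n!$. Integration by parts shows that $\LL$ multiplies it by $n$. It is therefore $Q_n/n!$, and the relation $Q_n=\LL Q_n/n$ gives
\begin{equation}\label{int}
q_n(x)=\frac{n!}{n^n}\,\frac{x}{2\pi i}\oint\phi_x(p)^n\,dp ,
\end{equation}
the integral being taken over a small circle around $0$.

We shall construct $f$ so that, on a suitable domain,
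\begin{equation}\label{model}
\frac1{f(p)}=\frac12+\frac1p-\frac{\ell}{1+p}+g'(p),\qquad \phi_x(p)=e^{yp-g(p)}\frac{(1+p)^\ell}{p},\qquad y=x-\frac12 ,
\end{equation}
where $\ell=1/N$ and $g$ is a small holomorphic function with $g(0)=0$. The integrand in \eqref{int} then branches at $p=-1$ unless $N$ divides $n$.

For any $\ell$ and $g$ in \eqref{model}, put $\psi_x=\log|\phi_x|$. The saddle points of $\phi_x$ solve $f(p)=1/x$. Let $w(x)$ be the one that tends to $0$ as $x\to\infty$, and put $H(x)=\psi_x(w(x))$. Define $y_0=0.278\ldots$ by $y_0e^{1+y_0}=1$, and let $R_0=y_0+\frac12$.

For $\ell=0$ and $g=0$ we have $w=1/y$ and $H=1+\log|y|$. As $x$ ranges over $\{|x|\ge R_0\}\cup\{\infty\}$, the point $1/y$ ranges over the closed disk with diameter $[-1/(1+y_0),1/y_0]$, which misses $(-\infty,-1]$. Hence, for small $\ell$ and $g$, the function $w$ is holomorphic in a fixed neighborhood of $\{|x|\ge R_0\}\cup\{\infty\}$, it is close to $1/y$, and it is a non-degenerate saddle. The function $H-\log|x|$ is harmonic in that neighborhood and equals $1$ at $\infty$.

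Call a piecewise smooth closed curve \emph{admissible for $x$} if it winds once around $0$, passes once through $w(x)$, and satisfies $\psi_x<H(x)$ at all its other points. We use the following stability property.
\begin{itemize}
\item[(S)] After a sufficiently small change of $x$, $\ell$ and $g$, an admissible curve that avoids $-1$ can be made admissible again by modifying it in a small neighborhood of the saddle. Its length stays bounded.
\end{itemize}
Indeed, outside a short arc through the saddle the inequality holds with a positive margin, and so it persists. Near the saddle $\psi_x=H(x)-\Re\xi^2$, for a holomorphic coordinate $\xi$ that depends continuously on the data. The ends of the arc satisfy $\Re\xi^2>0$, and we join them to $\xi=0$ by segments.

\begin{lemma}\label{curves}
Let $g=0$, $\ell=1/N$ with $N$ sufficiently large, and $b=-1/(1-\ell)$. There is $R$, tending to $R_0$ as $N\to\infty$, with the following properties.
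\begin{itemize}
\item[a)] Each $x$ with $|x|=R$ has an admissible curve that avoids $-1$ and $(-\infty,b)$.
\item[b)] For $x=R$ the curve can be chosen to meet $(-\infty,0]$ only once, at $b$. Moreover $\max_{[b,-1)}\psi_R>H(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: $\ell=0$, $|x|=R_0$ and $x\ne R_0$.} We find an admissible curve avoiding $(-\infty,-1]$. In the variable $\sigma=yp$,
$$\psi_x-H(x)=\Re\sigma-1-\log|\sigma| .$$
This function decreases strictly along each radius of the unit disk. On the unit circle it is negative, except at $\sigma=1$. So the set $\Sigma$ of points of the closed disk where it is non-negative, with $0$ included, is compact and starlike; its boundary is the Szeg\H{o} curve. Move each point of $\partial\Sigma$ radially outwards by a small fixed fraction of its distance to the unit circle. This gives admissible curves arbitrarily close to $\Sigma$.

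The half-line $p\le-1$ corresponds to $\{-ty:t\ge1\}$. As $\Sigma$ is starlike, it suffices to show that $-y\notin\Sigma$. This is clear if $|y|>1$. On our circle $|y|>y_0$ and $\Re y=R_0^2-\frac14-|y|^2$. Thus $1+\Re y+\log|y|$ is a concave function of $|y|$. It vanishes at $|y|=y_0$ and equals $R_0^2-\frac14>0$ at $|y|=1$. It is therefore positive for $y_0<|y|\le1$, which means that $-y\notin\Sigma$.

\emph{Step 2: $x$ near $R_0$.} Put $V_\ell(x)=\psi_x(b)-H(x)$. As $\ell\to0$, this function tends, with its derivatives in $x$, to $V_0=-\Re y-1-\log|y|$. We have $V_0(R_0)=0$, the derivative of $V_0$ along the real axis is negative, and
$$\frac{d^2}{d\vartheta^2}V_0(R_0e^{i\vartheta})\Big|_{\vartheta=0}=R_0\Big(1-\frac1{2y_0^2}\Big)<0 .$$
Also, the circle $|p|=1/y_0$ is admissible for $\ell=0$ and $x=R_0$. We can thus fix $\vartheta_0>0$ such that, for small $\ell$, for $R$ near $R_0$, and for $x=Re^{i\vartheta}$ with $|\vartheta|\le\vartheta_0$, three things hold: $\Re y>0$; the function $V_\ell(Re^{i\vartheta})$ is concave in $\vartheta$; and, by (S), that circle is admissible for $x$ after a modification near $1/y_0$.

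For real $p<-1$,
$$\frac{d\psi_x}{dp}=\Re y-\frac{1+(1-\ell)p}{p(1+p)},$$
and this is positive for $p\le b$ when $\Re y>0$. For small $\ell$, the function $V_\ell$ has a real zero $R_\ell\to R_0$, at which it changes sign from positive to negative. At $x=R_\ell$ we have $\max_{[b,-1)}\psi_x>\psi_x(b)=H(x)$. We may therefore choose $R>R_\ell$, so close to $R_\ell$ that
$$\psi_R(b)<H(R)<\max_{[b,-1)}\psi_R .$$
The function $V_\ell(Re^{i\vartheta})$ is even and concave, so it is negative for $|\vartheta|\le\vartheta_0$. For these $x$ the monotonicity of $\psi_x$ gives $\psi_x<H(x)$ on the whole segment $[-1/y_0,b]$. Push the modified circle inwards in a thin finger along this segment, so that it crosses the negative axis only at $b$. The resulting curve is admissible. This proves b), and it proves a) for $|\vartheta|\le\vartheta_0$.

For $\vartheta_0\le|\vartheta|\le\pi$ and small $\ell$, part a) follows from Step 1, (S) and compactness.
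\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Construction of $f$.} Fix $N\ge7$ and $R$ as in Lemma \ref{curves}. Let $f_*$ be the rational function given by \eqref{model} with $g=0$:
$$f_*(p)=\frac{2p(1+p)}{p^2+(3-2\ell)p+2}.$$
For small $\ell$ its two poles are real and smaller than $b$, since the denominator equals $b(1+b)>0$ at $b$ and is increasing there. Let $p_*$ be the larger pole. Then $f_*$ is holomorphic in $G=\CC\setminus(-\infty,p_*]$, and its only zeros are the simple zeros $0$ and $-1$.

By Runge's theorem, followed by symmetrization, $f_*$ is a locally uniform limit in $G$ of real polynomials $f$. Adding real cubics that tend to zero, we may assume that $f$ and $f'$ agree with $f_*$ and $f_*'$ at $0$ and $-1$. Then $1/f-1/f_*$ is eventually holomorphic on each compact subset of $G$, and it tends to zero there. So \eqref{model} holds on any prescribed simply connected domain $G'\Subset G$ containing $0$, with $g$ as small as we wish and real on the real axis.

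By (S) and compactness, we can choose the curves of Lemma \ref{curves}, of bounded length, inside one compact subset of $G$. Take $G'$ to contain this set, the segment $[b,0]$, and a neighborhood of the values of $w$ on $\{|x|\ge R\}\cup\{\infty\}$. Using (S) and compactness again, fix $f$ so that a) and b) of Lemma \ref{curves} remain true for $f$, with curves of bounded length in $G'$. We may also assume that, on $[b,-1)$,
$$\psi_R''=\frac1{p^2}-\frac{\ell}{(1+p)^2}-g''\le1-\frac{(1-\ell)^2}{\ell}+|g''|<0 .$$

\emph{The case $n\equiv0\pmod N$.} Here $\phi_x^n$ is holomorphic in $G'\setminus\{0\}$, and we may integrate \eqref{int} over the admissible curves. This gives $|q_n(x)|\le C\sqrt n\,e^{n(H(x)-1)}$ on $|x|=R$. The mean of $H-1$ over this circle is $\log R$. By Jensen's formula,
$$\int\log\max(|t|,R)\,d\mu_n(t)\le\log R+o(1).$$
So every limit measure along these $n$ is supported in $|x|\le R$. Theorem \ref{main} b) now gives $\limsup r_n/n\le R$ along $n\equiv0\pmod N$.

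\emph{The case $n\equiv1\pmod N$.} Let $\Gamma$ be the curve of Lemma \ref{curves} b), opened at $b$. Deform the contour in \eqref{int} into $\Gamma$ together with the two sides of $[b,-1]$. This gives
$$\oint\phi_x^n\,dp=\int_\Gamma\phi_x^n\,dp\ \pm\ 2i\sin(\pi n\ell)\int_b^{-1}\Big(e^{yp-g(p)}\frac{|1+p|^\ell}{|p|}\Big)^ndp .$$
For $x=R$, the last integrand has a unique maximum. It is non-degenerate and interior, and it is exponentially larger than the integrand on $\Gamma$. Let $\widetilde w(x)$ be the saddle that continues this maximum point. At it, $(\log\phi_x)''=f'/f^2=x^2f'(\widetilde w)$. The saddle point method and Stirling's formula give, uniformly in a small disk $D=\{|x-R|<\delta\}$,
$$|q_n(x)|=\big(1+o(1)\big)\,2\sin\frac\pi N\ \big|f'(\widetilde w(x))\big|^{-1/2}\,e^{n(\psi_x(\widetilde w(x))-1)} .$$

Let $\mu$ be any limit measure along these $n$. The last formula shows that $D$ misses $\supp\mu$, and that $U=\psi_x(\widetilde w)-1$ and $C_\mu=\widetilde w$ in $D$. Therefore
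$$|q_n|\,e^{-nU}\longrightarrow2\sin\frac\pi N\ |f'(C_\mu)|^{-1/2}\qquad\text{in }D .$$
Since $2\sin(\pi/N)<1$, comparison with \eqref{amp} shows that $D\not\subset\Omega$. Hence $D$ lies in a bounded component of $\CC\setminus\supp\mu$. In particular $\supp\mu$ separates the plane and meets $[R+\delta,\infty)$. It follows that $\liminf r_n/n\ge R+\delta$ along $n\equiv1\pmod N$. The limit measures along the two progressions have different supports, so $\mu_n$ does not converge.
\end{proof}

\subsection{The first coefficients in two cases}\label{examples}

For a non-degenerate operator, $w_0=\rho_M^{-1/M}$. The terms of first order in $\Ric_\epsilon(w)=0$ give
$$w_1=\frac{(M-1)\rho_M'}{2M\rho_M}-\frac{\rho_{M-1}}{M\rho_M}-\Big(\frac{M-1}2-\frac{\rho_{M-1,M-1}}M\Big)w_0 .$$
Thus \eqref{poinc} agrees with \cite[Theorem 1]{Bo}.

For a degenerate operator, fractional powers of $n$ do occur. Consider
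$$\LL=z\frac d{dz}+a\frac{d^2}{dz^2}+\frac{d^3}{dz^3}.$$
Here $d=2/3$, $s=3$ and $L_\epsilon=x\DD+a\epsilon\DD^2+\DD^3-1$. Hence $xw_0+w_0^3=1$ and $w_1=-aw_0^2/(x+3w_0^2)$. Integration gives $\Phi_0=-\log w_0-\frac23w_0^3$ and $\Phi_1=\frac a2w_0^2$. For large $|x|$ we obtain
$$Q_n(n^{2/3}x)=n^{2n/3}\,w_0^{-n}\exp\Big(-\tfrac23\,n\,w_0^3+\tfrac a2\,n^{2/3}w_0^2+O(n^{1/3})\Big).$$

\section{Concluding remarks}

The outer expansion holds, with an exponentially small error, for every exactly solvable operator. What can fail in the degenerate case is the uniqueness of the limit measure, and with it the existence of $\lim r_n/n^d$.

Two matters are not treated here. We give no uniform formula near the finitely many turning points that lie on $\supp\mu$. Also, for a degenerate operator we do not in general identify the constants in \eqref{sumI}. The proof of Theorem \ref{counter} shows that they can contain factors, such as $2\sin(\pi n/N)$, which the outer expansion does not detect.

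Our counterexample uses a rational value of the residue of $1/f$ at $-1$, and it gives no bound for the order of the operator. This leaves the following question open.

\begin{problem}
Fix the order $M$ and the degrees of the $\rho_k$. Does the sequence $\mu_n$ converge for almost every choice of the coefficients?
\end{problem}

By Theorem \ref{main} b), convergence of $\mu_n$ implies (C2) for the operator in question.

\end{document}
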